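\documentclass{article}
\usepackage[title]{appendix}
\usepackage{amsmath,amssymb,amsthm,url,geometry}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\RR}{\mathcal R}
\newcommand{\om}{\omega}
\newcommand{\al}{\alpha}
\newcommand{\one}{\mathbf 1}
\newcommand{\be}{\mathbf e}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\ul}{\underline}
\newcommand{\ol}{\overline}

\title{A short proof of the invariant measure criterion\\ for random walks in hypergeometric environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the memory-one random walk in hypergeometric environment on $\Z^d$, $d\ge3$. Orenshtein and Sabot showed that it is transient, and that the process seen from the walker has an absolutely continuous invariant probability measure exactly when a parameter $\kappa$ exceeds $1$, with a density in $L_p$ for all $p<\kappa$. We give a short and self-contained proof. The density is bounded by the Green function times an average of first passage probabilities, and reversing paths shows that the moments of this second factor are at most those of a Gamma variable. The same reversal, with an explicit flow, shows that the Green function has moments of every order below $\kappa$, which extends the known range to the optimal one.
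\end{abstract}

\section{Introduction}

For a non-reversible random walk in i.i.d.\ random environment on $\Z^d$, one rarely knows whether the process seen from the walker has an invariant law that is absolutely continuous with respect to the law of the environment (see \cite{Koz85,Law82,BS02} for the method and some classical cases). Dirichlet environments in dimension $d\ge3$ are an exception. Sabot proved transience and found the integrability exponent $\kappa$ of the Green function \cite{Sab11}. He then showed that such an invariant law exists if and only if $\kappa>1$ \cite{Sab13}. Orenshtein and Sabot \cite{OS20} extended transience and this criterion to walks with memory one in hypergeometric environment.

In \cite{Sab13,OS20} the invariant law is a limit of stationary laws on large tori. These are estimated through the law of the time-reversed environment and a family of flows on the tori with prescribed capacities and bounded energy. The flows come from the max-flow min-cut theorem, and in \cite{OS20} they are then lifted to the graph of pairs of edges. Transience needs a separate argument on another finite graph. The survey \cite[Section 7]{ST17} sketches a lighter version for Dirichlet environments, which does not reach the threshold $\kappa>1$.

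The purpose of this paper is to show that the criterion follows directly from the moments of the Green function. Place mass $\al_g$ on every directed edge $g$, where $\al_g$ is its weight, and let the mass follow the walk. If $h_k(e)$ is the mass that reaches the edge $e$ for the first time at step $k$, then
\begin{equation}\label{eq:intro}
\E[h_k(e)^n]\le \al_e(\al_e+1)\cdots(\al_e+n-1)\qquad\text{for all }k\ge0,\ n\ge1 .
\end{equation}
The time-averaged mass at $e$ is at most the Green function times an average of the $h_k(e)$. It is therefore essentially as integrable as the Green function, and any weak limit is an invariant density. A single identity for reversed paths gives both \eqref{eq:intro} and the estimate on return probabilities behind the Green function bound. The whole proof takes place on $\Z^d$. It uses no torus or auxiliary graph, no stationary law of a finite chain, and no max-flow min-cut theorem.

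Several ingredients come from earlier work. The comparison of the averaged weights of a cycle and of its reversal is due to Sabot and Tournier \cite{ST11,ST17}, and in the present model to \cite{OS20}; we apply it to open paths as well. Bounding the Green function by adding a flow of finite energy to the weights and using H\"older's inequality is the method of \cite{Sab11}. Singling out one likely edge at the origin is a device of \cite{Sab13}, where the straight rays of Lemma~\ref{lem:flow} also appear, as a way to bound a minimal cut. Non-existence for $\kappa\le1$ comes from traps of two sites, as in \cite{Tou09,Sab13}. What we add is the bound \eqref{eq:intro}, the resulting reduction to the Green function, and the explicit flow. An identity for hitting probabilities in Dirichlet environment has also been used to study invariant measures on $\Z^2$, in work of Perrel that we understand to be joint with Sabot. We know it only from the announcement \cite{Per} and have not compared it with \eqref{eq:intro}.

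\section{Statement of the results}

\subsection{Hypergeometric densities}

Let $\Delta^{(n)}=\{u\in(0,1]^n:\sum_ju_j=1\}$, with the measure $du=du_1\cdots du_{n-1}$. Given $a\in(0,\infty)^n$ and $b\in(0,\infty)^l$ with $\sum_ja_j=\sum_ib_i$, and an $l\times n$ matrix $Z$ with positive entries, set
\[
\varphi(a,b;Z;u)=\prod_{j=1}^nu_j^{a_j-1}\prod_{i=1}^l(Zu)_i^{-b_i},
\qquad
\Phi(a,b;Z)=\int_{\Delta^{(n)}}\varphi(a,b;Z;u)\,du .
\]
Each $(Zu)_i$ is a convex combination of entries of $Z$. Hence the probability density $\varphi/\Phi$ lies between two positive constant multiples of $\prod_ju_j^{a_j-1}$.

\subsection{The walk on $\Z^d$}

Let $\be_1,\dots,\be_d$ be the canonical basis and $\be_{i+d}=-\be_i$. Let $E$ be the set of directed edges $e=(\ul e,\ol e)=(x,x+\be_i)$ of $\Z^d$; we call $i$ the direction of $e$. Fix positive weights $\al=(\al_1,\dots,\al_{2d})$ and a $2d\times2d$ matrix $Z$ with positive entries. For edges $e,f$ of directions $i,j$, write $\al_e=\al_i$ and $Z_{e,f}=Z_{i,j}$.

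Under $\PP$, the vectors $u^x=(u_f)_{\ul f=x}$, $x\in\Z^d$, are independent with density proportional to $\varphi(\al,\al;Z;\cdot)$. They define the environment
\begin{equation}\label{eq:omega}
\om(e,f)=\frac{Z_{e,f}\,u_f}{(Zu)_e}\quad(\ol e=\ul f),
\qquad\text{where}\quad (Zu)_e=\sum_{\ul g=\ol e}Z_{e,g}\,u_g .
\end{equation}
We write $\Omega$ for the space of environments, and keep the symbol $\PP$ for the law of $\om$. The quenched law $P_{e,\om}$ is that of the Markov chain $(X_n)$ on $E$ with kernel $\om$ and $X_0=e$. The annealed law $\PP_e$ is the joint law of $\om\sim\PP$ and this chain. If all entries of $Z$ are equal, this is the walk in Dirichlet environment.

Let $\kappa_i$ be the total weight of the $4d-2$ edges that leave the set $\{0,\be_i\}$, and put
\begin{equation}\label{eq:kappa}
\kappa=\min_{1\le i\le 2d}\kappa_i=2\sum_{j=1}^{2d}\al_j-\max_{1\le i\le d}(\al_i+\al_{i+d}).
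\end{equation}

\subsection{Moments of the Green function}

Let $G_\om(e,e)=\sum_{k\ge0}P_{e,\om}(X_k=e)$.

\begin{thm}\label{thm:green}
Let $d\ge3$ and $0<s<\kappa$. Then $\E[G_\om(e,e)^s]<\infty$ for every $e\in E$. In particular the walk is transient in $\PP$-almost every environment.
\end{thm}

This is proved for $s<\min_i\al_i$ in \cite[Theorem 2.1]{OS20}, where the full range is predicted. The exponent $\kappa$ is optimal (Remark~\ref{rem:sharp}).

\subsection{The process seen from the walker}

Let $\tau_x\om(e,f)=\om(e+x,f+x)$, and let $E_0$ be the set of the $2d$ edges with head $0$. For $(\om,e)\in\Omega\times E$ put
\[
[\om,e]=(\tau_{\ol e}\,\om,\ e-\ol e)\in\Omega\times E_0 .
\]
The process seen from the walker is the Markov chain $[\om,X_n]$, with kernel
\[
\RR F(\om,e)=\sum_{\ul f=0}\om(e,f)\,F([\om,f]).
\]
Let $m$ be the product of $\PP$ and the counting measure on $E_0$. The main result is the following theorem of Orenshtein and Sabot \cite[Theorem 2.4]{OS20}.

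\begin{thm}\label{thm:main}
Let $d\ge3$.
\begin{enumerate}
\item If $\kappa>1$, there is exactly one $\RR$-invariant probability measure $\Q\ll m$. Its density belongs to $L_p(m)$ for every $p\in[1,\kappa)$.
\item If $\kappa\le1$, there is no $\RR$-invariant probability measure $\Q\ll m$.
\end{enumerate}
\end{thm}

\begin{rem}
Our notation differs from the arXiv text of \cite{OS20} in two respects. First, $\kappa$ is said there to be the Dirichlet parameter of \cite{Sab11,Sab13}, which is \eqref{eq:kappa}, but the displayed formulas are misprinted. In particular they show a maximum over $i$, and part 2 shows that the minimum is needed. Second, the process is written there on $\Omega$ alone. The next step depends on the edge by which the walker arrived, so that edge must be kept in the state to have a Markov chain. This is the process treated in \cite{OS20}, whose construction starts from the stationary law of the chain on edges. The $\Omega$-marginal of $\Q$ is the stationary law of the shifted environment, and its density with respect to $\PP$ is again in $L_p$ for $p<\kappa$.
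\end{rem}

\section{General weights}

We will need to give an edge one weight at its tail and another at its head. Call a pair $a,b:E\to(0,\infty)$ \emph{balanced} if, for every $x$, the vectors $a^x=(a_f)_{\ul f=x}$ and $b^x=(b_e)_{\ol e=x}$ have the same sum. Under $\PP^{a,b}$, the $u^x$ are independent with densities proportional to $\varphi(a^x,b^x;Z;\cdot)$, and $\om$ is given by \eqref{eq:omega}. Thus $\PP=\PP^{\al,\al}$.

We also use a \emph{backward environment}, defined on a separate probability space. Under $\check\PP^{a,b}$, the vectors $v^x=(v_e)_{\ol e=x}$ are independent with densities proportional to $\varphi(b^x,a^x;Z^t;\cdot)$, and
\[
\check\om(f,e)=\frac{Z_{e,f}\,v_e}{\sum_{\ol g=\ul f}Z_{g,f}\,v_g}\qquad(\ol e=\ul f).
\]
This is the kernel of a Markov chain that steps from an edge to a preceding edge.

A \emph{path} of length $k\ge0$ is a sequence of edges $\sigma=(\sigma_0,\dots,\sigma_k)$ in which the head of each edge is the tail of the next. Its forward and backward weights are
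\[
\om_\sigma=\prod_{j<k}\om(\sigma_j,\sigma_{j+1}),\qquad
\check\om_\sigma=\prod_{j<k}\check\om(\sigma_{j+1},\sigma_j).
\]

\section{Main tools}

We write $(t)_n=\Gamma(t+n)/\Gamma(t)=t(t+1)\cdots(t+n-1)$.

\subsection{Duality}

The following symmetry is classical \cite{Car71,AK11} and is also the starting point of \cite{OS20}. A short proof is given in Appendix~\ref{app}.

\begin{lem}\label{lem:dual}
If $\sum_ja_j=\sum_ib_i$, then $\ \Phi(a,b;Z)\prod_i\Gamma(b_i)=\Phi(b,a;Z^t)\prod_j\Gamma(a_j)$.
\end{lem}

\subsection{Reversal of paths}

\begin{lem}\label{lem:rev}
Let $(a,b)$ be balanced and let $\sigma^1,\dots,\sigma^n$ be paths. Let $N_g^+$ and $N_g^-$ be the total numbers of their steps that arrive at the edge $g$ and that depart from it. Then
\begin{equation}\label{eq:rev}
\E^{a,b}[\om_{\sigma^1}\cdots\om_{\sigma^n}]
=\check\E^{a,b}[\check\om_{\sigma^1}\cdots\check\om_{\sigma^n}]\ \prod_{g\in E}\frac{(a_g)_{N_g^+}}{(b_g)_{N_g^-}} .
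\end{equation}
\end{lem}

\begin{proof}
A step $(e,f)$ through a vertex $x$ adds one to $N^-_e$, where $\ol e=x$, and one to $N_f^+$, where $\ul f=x$. So $A=a+N^+$ and $B=b+N^-$ form a balanced pair. Let $z$ be the product of $Z_{e,f}$ over all the steps. Then $\om_{\sigma^1}\cdots\om_{\sigma^n}=z\prod_gu_g^{N_g^+}(Zu)_g^{-N_g^-}$, and similarly for $\check\om$. By independence, the two expectations in \eqref{eq:rev} are
\[
z\prod_x\frac{\Phi(A^x,B^x;Z)}{\Phi(a^x,b^x;Z)}
\qquad\text{and}\qquad
z\prod_x\frac{\Phi(B^x,A^x;Z^t)}{\Phi(b^x,a^x;Z^t)},
\]
where all but finitely many factors equal $1$. By Lemma~\ref{lem:dual} their ratio is $\prod_g\frac{\Gamma(A_g)}{\Gamma(a_g)}\frac{\Gamma(b_g)}{\Gamma(B_g)}$.
\end{proof}

\subsection{Returns and first passages}

Let $H_e=\inf\{k\ge0:X_k=e\}$, and define
\[
r(e)=P_{e,\om}(X_k=e\text{ for some }k\ge1),\qquad
h_k(e)=\sum_{g\in E}\al_g\,P_{g,\om}(H_e=k).
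\]

\begin{lem}\label{lem:moments}
Let $e\in E$ and let $n\ge1$ be an integer.
\begin{enumerate}
\item If $(a,b)$ is balanced and $a_g=b_g$ for all $g\ne e$, then $\E^{a,b}[r(e)^n]\le (a_e)_n/(b_e)_n$.
\item For all $k\ge0$, $\ \E[h_k(e)^n]\le(\al_e)_n$.
\end{enumerate}
\end{lem}

\begin{proof}
1. We have $r(e)=\sum_{\sigma\in\mathcal L}\om_\sigma$, where $\mathcal L$ is the set of paths of positive length from $e$ to $e$ with no other visit to $e$. For any $n$ such paths, $N^+=N^-$ and $N_e^+=n$. The product in \eqref{eq:rev} is therefore $(a_e)_n/(b_e)_n$. Summing over all $n$-tuples gives
\[
\E^{a,b}[r(e)^n]=\frac{(a_e)_n}{(b_e)_n}\ \check\E^{a,b}\Big[\Big(\sum_{\sigma\in\mathcal L}\check\om_\sigma\Big)^n\Big].
\]
The inner sum is the probability that the backward chain returns to $e$, so it is at most $1$.

2. Since $h_0(e)=\al_e$, we may assume $k\ge1$. Then $h_k(e)=\sum_{\sigma\in\mathcal S}\al_{\sigma_0}\om_\sigma$, where $\mathcal S$ is the set of paths of length $k$ that end at $e$ and do not visit it earlier. Take $n$ such paths, and let $n_g$ of them start at $g$. Then $N_e^+=n$, $N_e^-=0$, and $N_g^-=N_g^++n_g$ for $g\ne e$. With $a=b=\al$, the product in \eqref{eq:rev} is
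\[
(\al_e)_n\prod_{g\ne e}\frac1{(\al_g+N_g^+)_{n_g}}\ \le\ (\al_e)_n\prod_{g\neq e}\al_g^{-n_g}.
\]
The last product cancels the factors $\al_{\sigma_0}$ of the $n$ paths. Summing over all $n$-tuples,
\[
\E[h_k(e)^n]\le(\al_e)_n\ \check\E^{\al,\al}\Big[\Big(\sum_{\sigma\in\mathcal S}\check\om_\sigma\Big)^n\Big].
\]
The inner sum is the probability of a set of $k$-step trajectories of the backward chain started at $e$, so it is at most $1$.
\end{proof}

\subsection{An explicit flow}

A \emph{unit flow} is a function $\psi:E\to[0,\infty)$ with $\dive\psi=\delta_0$, where $\dive\psi(x)=\sum_{\ul f=x}\psi_f-\sum_{\ol f=x}\psi_f$. For $d\ge3$ there is a unit flow $\chi$ in $\ell^2(E)$. One example is the flow of P\'olya's urn \cite{LP10}: for $x\in\Z_+^d$ with $\sum_jx_j=n$ and for $j\le d$, put
\[
\chi_{(x,x+\be_j)}=\frac{x_j+1}{n+d}\binom{n+d-1}{d-1}^{-1},
\]
and put $\chi=0$ on all other edges. Each of the $\binom{n+d-1}{d-1}$ sites at level $n$ emits $\binom{n+d-1}{d-1}^{-1}$, and it receives the same amount if $n\ge1$. Hence $\dive\chi=\delta_0$ and $\|\chi\|_2^2\le\sum_n\binom{n+d-1}{d-1}^{-1}<\infty$.

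\begin{lem}\label{lem:flow}
Let $d\ge3$, $0<s<\kappa$ and $1\le i\le2d$. There is a unit flow $\psi\in\ell^2(E)$ such that $s\psi_f<\al_f$ for every edge $f\ne(0,\be_i)$.
\end{lem}

\begin{proof}
Fix an integer $L\ge1$. Choose an edge $g$ leaving $\{0,\be_i\}$ with probability $\al_g/\kappa_i$, and independently choose $\ell$ uniformly in $\{1,\dots,L\}$. Go from $0$ to $\ul g$, using the edge $(0,\be_i)$ if $\ul g=\be_i$, and then take $\ell$ steps in the direction of $g$. Let $\pi_f$ be the probability that this route uses $f$, and let $\nu$ be the law of its endpoint. Set
\[
\psi_f=\pi_f+\sum_y\nu(y)\,\chi_{f-y}.
\]
Then $\dive\psi=(\delta_0-\nu)+\nu=\delta_0$. Since $\pi$ and $\nu$ have finite support, $\psi\in\ell^2(E)$.

The rays that prolong the different edges $g$ have no edge in common, and every edge on the ray of $g$ has weight $\al_g$. So $\pi_f\le\al_f/\kappa_i$ for $f\ne(0,\be_i)$. Also $\nu(y)\le1/L$ for all $y$, so $\|\nu\|_2\le L^{-1/2}$. By the Cauchy--Schwarz inequality,
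\[
\psi_f\le\al_f/\kappa+L^{-1/2}\|\chi\|_2\qquad\text{for }f\ne(0,\be_i).
\]
As $s<\kappa$ and $\min_j\al_j>0$, any large $L$ will do.
\end{proof}

\section{The Green function has moments below $\kappa$}

In this section we prove Theorem~\ref{thm:green}. By translation invariance we may take $\ol e=0$. Fix $0<s<\kappa$ and $\gamma>0$. The events $A_i=\{u_{(0,\be_i)}\ge1/(2d)\}$, $1\le i\le 2d$, cover the probability space. Fix $i$ and let $\psi$ be given by Lemma~\ref{lem:flow}. The weights
\[
a=\al+\gamma\psi,\qquad b=a+\gamma\one_{\{e\}}
\]
are balanced, because $\dive\psi=\delta_0$. Put
\[
Y_x=\prod_{\ul f=x}u_f^{\psi_f}\prod_{\ol g=x}(Zu)_g^{-\psi_g-\one_{g=e}},\qquad
\xi_x=\log Y_x-\E[\log Y_x],\qquad \xi_\Lambda=\sum_{x\in\Lambda}\xi_x,
\]
where $\Lambda$ is a finite set containing $0$. On functions of $(u^x)_{x\in\Lambda}$, the density of $\PP^{a,b}$ with respect to $\PP$ is $\exp(\gamma\xi_\Lambda)/\E[\exp(\gamma\xi_\Lambda)]$. We claim that
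\begin{equation}\label{eq:tilt}
\sup_\Lambda\E[\exp(\gamma\xi_\Lambda)]<\infty,\qquad
\sup_\Lambda\E[\exp(-s\xi_\Lambda)\one_{A_i}]<\infty .
\end{equation}

Both expectations are products over $x\in\Lambda$. Each factor is finite, by comparison with the Dirichlet density: we have $\al_f-s\psi_f>0$ unless $f=(0,\be_i)$, and for that edge $u_f$ is bounded below on $A_i$. To control the product, let $\varepsilon_x=\sum_{\ul f=x}\psi_f$, so that $\sum_x\varepsilon_x^2<\infty$. The exponents of the factors $(Zu)_g$ in $Y_x$ add up to $-\varepsilon_x$. Hence
\[
|\xi_x|\le\varepsilon_x(\eta_x+\E[\eta_x]),\qquad\text{where}\quad
\eta_x=\max_{\ul f=x}|\log u_f|+\max_{j,k}|\log Z_{j,k}| .
\]
The $\eta_x$ have a common law, with a finite exponential moment. Since $\E[\xi_x]=0$ and $\exp(y)\le1+y+y^2\exp|y|$, there are $\delta,C>0$ such that
\[
\E[\exp(t\xi_x)]\le1+Ct^2\varepsilon_x^2\qquad\text{whenever }|t|\varepsilon_x\le\delta .
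\]
For $t=\gamma$ and $t=-s$ this applies to all but finitely many $x$, which proves \eqref{eq:tilt}.

From now on $C$ denotes constants that depend on neither $n$ nor $\Lambda$. Let $r_\Lambda$ be the quenched probability, starting from $e$, of returning to $e$ using only edges with head in $\Lambda$. It is a function of $(u^x)_{x\in\Lambda}$, and it increases to $r(e)$ as $\Lambda\uparrow\Z^d$. By \eqref{eq:tilt} and part 1 of Lemma~\ref{lem:moments},
\[
\E[\exp(\gamma\xi_\Lambda)\,r_\Lambda^n]\le C\,\E^{a,b}[r_\Lambda^n]\le C\frac{(a_e)_n}{(a_e+\gamma)_n}\le Cn^{-\gamma}.
\]
Let $\lambda=s/(s+\gamma)$, so that $\gamma\lambda=s(1-\lambda)$. H\"older's inequality and \eqref{eq:tilt} give
\[
\E[r_\Lambda^{\lambda n}\one_{A_i}]\le
\E[\exp(\gamma\xi_\Lambda)\,r_\Lambda^n]^{\lambda}\ \E[\exp(-s\xi_\Lambda)\one_{A_i}]^{1-\lambda}\le Cn^{-\gamma\lambda}.
\]
Let $\Lambda\uparrow\Z^d$ and sum over $i$ to get $\E[r(e)^{\lambda n}]\le Cn^{-\gamma\lambda}$. Now $G_\om(e,e)=1/(1-r(e))$, so $G_\om(e,e)\ge n\ge2$ implies $r(e)^{\lambda n}\ge(1-1/n)^n\ge1/4$. Therefore
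\[
\PP(G_\om(e,e)\ge n)\le Cn^{-\gamma s/(\gamma+s)} .
\]
The exponent is arbitrarily close to $\kappa$ when $s$ is close to $\kappa$ and $\gamma$ is large. This proves Theorem~\ref{thm:green}. \qed

\section{Proof of the criterion}

In this section we prove Theorem~\ref{thm:main}. Extend each function $\rho$ on $\Omega\times E_0$ to $\Omega\times E$ by $\rho(\om,e)=\rho([\om,e])$, and set
\[
T\rho(\om,f)=\sum_{\ol e=\ul f}\rho(\om,e)\,\om(e,f).
\]
Since $\PP$ is shift invariant, $\int\rho\,\RR F\,dm=\int(T\rho)F\,dm$ for $\rho\in L_1(m)$ and bounded $F$. Thus $T$ is a positive contraction of $L_1(m)$ that preserves integrals, and the measure $\rho\,m$ is invariant if and only if $T\rho=\rho$.

\subsection*{Existence for $\kappa>1$}

Regard $\al$ as the function $(\om,e)\mapsto\al_e$, and let $\rho_N=\frac1N\sum_{k<N}T^k\al$. By the strong Markov property at $H_e$,
\begin{equation}\label{eq:key}
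\rho_N(\om,e)=\frac1N\sum_{g\in E}\al_g\sum_{k<N}P_{g,\om}(X_k=e)\ \le\ G_\om(e,e)\cdot\frac1N\sum_{k<N}h_k(e).
\end{equation}
Given $1<p<\kappa$, choose $s\in(p,\kappa)$ and an integer $n$ with $1/s+1/n\le1/p$. By the inequalities of H\"older and Minkowski and part 2 of Lemma~\ref{lem:moments},
\[
\|\rho_N(\cdot,e)\|_{L_p(\PP)}\le\|G_\om(e,e)\|_{L_s(\PP)}\,\big((\al_e)_n\big)^{1/n}.
\]
The right side is finite by Theorem~\ref{thm:green} and does not depend on $N$. So a subsequence of $(\rho_N)$ converges weakly in $L_p(m)$, and hence weakly in $L_1(m)$. Its limit $\rho\in L_p(m)$ is nonnegative and has integral $\sum_j\al_j$. Moreover $T\rho_N-\rho_N=(T^N\al-\al)/N\to0$ in $L_1(m)$, so $T\rho=\rho$. After normalization, $\rho$ is an invariant probability density. By the uniqueness proved next, it does not depend on $p$.

\subsection*{Uniqueness}

This step is standard (compare \cite{Koz85,BS02}). Let $\rho\ge0$ be integrable with $T\rho=\rho$. All transition probabilities are positive, and any edge can be reached from any other. So for almost every $\om$, the function $\rho(\om,\cdot)$ is either zero on $E$ or positive on $E$. These two events are shift invariant and $\PP$ is ergodic. Hence $\rho=0$ a.e.\ or $\rho>0$ a.e.

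Let $\rho,\rho'$ be invariant probability densities. Positivity of $T$ gives $(\rho-\rho')^+\le T(\rho-\rho')^+$, and this is an equality because both sides have the same integral. The same holds for $(\rho'-\rho)^+$. These two invariant functions have equal integrals and cannot both be positive a.e. So both vanish, and part 1 is proved.

\subsection*{Non-existence for $\kappa\le1$}

Suppose that $\Q\ll m$ is an invariant probability measure. Let $\PP_\Q$ be the law of $(\om,X)$ when $(\om,X_0)\sim\Q$, and let $R_N$ be the number of distinct edges among $X_0,\dots,X_{N-1}$. Counting last visits and using stationarity,
\begin{equation}\label{eq:range}
\frac{\E_\Q[R_N]}N\ge\frac1N\sum_{k<N}\PP_\Q(X_j\ne X_k\text{ for all }j>k)=\int\frac{d\Q(\om,e)}{G_\om(e,e)}>0,
\end{equation}
where positivity follows from Theorem~\ref{thm:green}. We show that the left side tends to $0$.

Choose $i\le d$ with $\kappa_i=\kappa$, and partition $\Z^d$ into the pairs $D=\{x,x+\be_i\}$ with $x_i$ even. Let $t_D$ be the first time at which the head of $X_k$ lies in $D$. Let $S_D$ be the number of consecutive times, starting with $t_D$, at which it lies in $D$. Consider the event
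\[
B_n=\{u_f\le1/n\text{ for every edge $f$ leaving }D\}.
\]
Comparison with the Dirichlet density at the two sites of $D$ gives $\PP(B_n)\ge cn^{-\kappa}$ for large $n$, with $c>0$. On $B_n$, each step from $D$ leaves $D$ with probability at most $C_0/n$, where $C_0=2d\max Z_{j,k}/\min Z_{j,k}$. Thus, whenever $\ol g\in D$ and $n$ is large,
\[
\PP_g(S_D>n)\ge cn^{-\kappa}(1-C_0/n)^n .
\]
Since $\kappa\le1$, these bounds are not summable. So $c_M:=\min_{\ol g\in D}\E_g[S_D\wedge M]$, which does not depend on $D$, tends to infinity with $M$.

Fix $e\in E_0$ and let $K_N=\#\{D:t_D<N\}$. The time intervals $[t_D,t_D+S_D)$ are disjoint, so
\[
\sum_{D:\,t_D<N}(S_D\wedge M)\le N+M .
\]
The quenched probability $P_{e,\om}(t_D=k,\,X_k=g)$ does not involve $(u^x)_{x\in D}$, while the law of $S_D$ under $P_{g,\om}$, for $\ol g\in D$, involves only these vectors. Taking expectations and using the Markov property and independence, we get $c_M\E_e[K_N]\le N+M$. Since $R_N\le4dK_N$, letting $N\to\infty$ and then $M\to\infty$ shows that $\E_e[R_N]/N\to0$.

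Finally, $\PP_\Q\ll\sum_{e\in E_0}\PP_e$, so $R_N/N\to0$ in $\PP_\Q$-probability. As $R_N/N\le1$, this contradicts \eqref{eq:range} and proves part 2. \qed

\begin{rem}\label{rem:sharp}
The estimate $\PP(B_n)\ge cn^{-\kappa}$ holds for every value of $\kappa$. If $e$ joins the two sites of $D$, then on $B_n$ we have $r(e)\ge(1-C_0/n)^2$ for large $n$, and so $G_\om(e,e)\ge n/(2C_0)$. Hence $\E[G_\om(e,e)^\kappa]=\infty$ for this edge.
\end{rem}

\begin{appendices}
\section{Proof of the duality formula}\label{app}

Let $A=\sum_ja_j=\sum_ib_i$, and abbreviate $u^{a-1}=\prod_ju_j^{a_j-1}$. Use the identity $\Gamma(\beta)y^{-\beta}=\int_0^\infty w^{\beta-1}\exp(-wy)\,dw$ for each factor $(Zu)_i^{-b_i}$. Then substitute $w=tv$ with $t>0$ and $v\in\Delta^{(l)}$, and integrate over $t$:
\begin{align*}
\Phi(a,b;Z)\prod_i\Gamma(b_i)
&=\int_{\Delta^{(n)}}\int_{(0,\infty)^l}u^{a-1}w^{b-1}\exp(-\langle w,Zu\rangle)\,dw\,du\\
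&=\Gamma(A)\int_{\Delta^{(n)}}\int_{\Delta^{(l)}}u^{a-1}v^{b-1}\langle v,Zu\rangle^{-A}\,dv\,du .
\end{align*}
The last expression, a double Dirichlet average as in \cite{Car71}, is unchanged when $(a,b,Z)$ is replaced by $(b,a,Z^t)$. This proves Lemma~\ref{lem:dual}. \qed
\end{appendices}

\end{document}
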